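\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\Db}{\overline D}
\newcommand{\Fb}{\overline F}
\newcommand{\Pb}{\overline\Pi}
\newcommand{\eb}{\overline\eta}
\newcommand{\xb}{\overline\xi}
\newcommand{\tb}{\overline\theta}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\la}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\st}[1]{\par\medskip\underline{\bf #1.}\ }
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf N=2 supersymmetric unconstrained matrix}\\[0.3cm]
{\LARGE\bf GNLS hierarchies are bi--Hamiltonian}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
We construct two compatible Poisson brackets for the $N{=}2$ supersymmetric unconstrained matrix $(k|n,m)$--Generalized Nonlinear Schr\"odinger hierarchies and prove that their flows are bi--Hamiltonian for all $k,n,m$. The known recursion operator (arXiv:0708.1125) is the ratio of the two Poisson operators and is therefore hereditary. We extend both consistency and the bi--Hamiltonian property to Lax operators of arbitrary order $r$. The first bracket is local for $r\geq2$. For $r=1$ we prove that no local Hamiltonian structure exists in the original superfields.

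\section{Introduction and Summary}

Sorin and Kersten \cite{ks1} attached a family of $N{=}2$ supersymmetric Generalized Nonlinear Schr\"odinger (GNLS) hierarchies to the operator
\[
L=\partial+FD\Db\partial^{-1}\Fb ,
\]
where $F$ and $\Fb$ are rectangular matrices of unconstrained superfields. Recursion relations and a loop superalgebra description followed in \cite{ds}. Delduc, Lechtenfeld and Sorin \cite{dls} then proved that all the Lax equations are consistent and that the two descriptions agree. They left the existence of Hamiltonian and bi--Hamiltonian structures as an open problem.

Such structures are known in special cases. The chiral reduction was treated in \cite{bks1,bks2}, and the reduction to the $N{=}2$ $\alpha{=}1$ KdV hierarchy in \cite{ks2}. For $k=1$ Popowicz \cite{pop} found one bracket, in fields related nonlocally to $F,\Fb$, and reported that he could not find a second one. Supersymmetric Gelfand--Dickey brackets are also available for chirality preserving $N{=}2$ operators \cite{dg} and for $N{=}1$ operators \cite{op,cs}. These classes do not contain the operator above. To our knowledge no Hamiltonian structure has been given for the unconstrained hierarchies with $k\geq2$, and no second structure for any $k$.

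This letter solves the problem for all $k,n,m$, and does so for the larger family
\begin{equation}\label{L}
L=\partial^r+\sum_{j=0}^{r-2}\bigl(u_jD\Db+a_jD+b_j\Db+c_j\bigr)\partial^j+FD\Db\partial^{-1}\Fb ,
\qquad r\geq1 ,
\end{equation}
with unconstrained $k\times k$ matrix superfields $u_j,a_j,b_j,c_j$. In Section~2 we show that the equations $\partial_pL=[(L^{p/r})_\oplus,L]$, where $\partial_p=\partial/\partial t_p$, define local commuting flows. The case $r=1$ is the consistency theorem of \cite{dls}. Section~3 contains the main result: there are two compatible, manifestly supersymmetric Poisson operators $P_1,P_2$ with
\[
\partial_p=P_1\,dH_{p+r}=P_2\,dH_p ,\qquad
H_p=\frac rp\int dZ\,\tr\res L^{p/r},\qquad p\geq r .
\]
For $r=1$ their ratio is the recursion operator of \cite{dls}. In Section~4 we prove that $P_1$ is local for $r\geq2$, and that for $r=1$ the second flow has no local Hamiltonian formulation.

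The construction follows the ideas of Adler \cite{adler} and the $r$--matrix method \cite{sts,or}. The use of Dirac reduction and of brackets on eigenfunctions is modelled on the bosonic constrained and matrix KP hierarchies \cite{os,dkv}. The usual argument needs a splitting into two isotropic subalgebras, and neither of the known $N{=}2$ splittings is of this kind. The negative part used in \cite{ks1} is isotropic but not a subalgebra, while that of \cite{dls} is a subalgebra but not isotropic. We work with the latter and show that the resulting anomalies cancel by virtue of the Dirac constraint.

Nonlocal brackets are understood algebraically, in the sense of Definition~1, and we do not discuss boundary conditions. The question of discrete symmetries, also raised in \cite{dls}, is not treated here.

\section{Pseudo--differential approach}

We keep the conventions of \cite{dls}. Thus $Z=(z,\theta,\tb)$, a prime denotes $\partial=\partial/\partial z$, and
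\[
D=\partial_\theta-\tfrac12\tb\partial,\qquad
\Db=\partial_{\tb}-\tfrac12\theta\partial,\qquad
D^2=\Db^2=0,\qquad \{D,\Db\}=-\partial .
\]
The matrix $F$ has $k$ rows, $n$ even columns and $m$ odd columns, and $\Fb$ has the transposed format. We abbreviate
\[
\Pi=D\Db\partial^{-1},\qquad \Pb=\Db D\partial^{-1},\qquad \Pi+\Pb=-1 .
\]

Let $\A$ be the algebra of Grassmann even $k\times k$ operators $X=\sum_{j\leq j_0}X_{(j)}\partial^j$, where each $X_{(j)}$ has the form $uD\Db+aD+b\Db+c$. The terms with $j\geq0$ form $X_\oplus$ and those with $j<0$ form $X_\ominus$. We denote by $\A_i$ the space of operators containing only terms with $j<i$. Hence $X_\ominus\in\A_0$, and the operator (\ref{L}) lies in $\partial^r+\A_{r-1}$.

We need two residues. The full residue is $\Res X=X_{(-1)}$, and $\res X$ is its coefficient of $D\Db$. The standard $N{=}2$ trace
\[
\Tr X=\int dZ\,\tr\res X
\]
vanishes on commutators and on differential operators.

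As in \cite{dls}, $(Xf)$ is the result of applying $X$ to the superfield $f$, and $(h\la X)$ is the adjoint action from the right. For differential $X$ the latter is the term free of derivatives that remains when all derivatives in $hX$ are moved to the left. Moreover $(h\la\Pi)=(\Pb h)$. Under the integral the two actions are related by integration by parts. We quote Lemma~1 of \cite{dls}.

\st{Lemma 1} For a superfield matrix $f$ and a differential operator $B$,
\begin{equation}\label{lem1}
\Pi f\Pi=(\Pi f)\Pi+\Pi(\Pb f),\qquad
(Bf\Pi)_\ominus=(Bf)\Pi,\qquad
(\Pi fB)_\ominus=\Pi(f\la B).
\end{equation}

Since $\res f\Pi h=fh$, it follows that
\begin{equation}\label{trB}
\Tr\bigl[Bf\Pi h\bigr]=\int dZ\,\tr\,(Bf)h=\int dZ\,\tr f(h\la B).
\end{equation}

\st{Lemma 2} (i) $\A_i\A_j\subset\A_{i+j}$ and $[\partial^i,\A_j]\subset\A_{i+j-1}$. For $X,Y\in\A_0$ one has $\res XY=-\res X\,\res Y$.

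(ii) For all $X,Y\in\A$,
\begin{equation}\label{anom}
\Tr X_\oplus Y+\Tr XY_\oplus=\Tr XY+\int dZ\,\tr\bigl[\res X\,\res Y\bigr].
\end{equation}

(iii) Put $(o_1,\dots,o_4)=(1,D,\Db,D\Db)$ and $(o^1,\dots,o^4)=(\Db D,\Db,D,1)$. Then
\begin{equation}\label{dual}
\res\bigl[f\,o_a\partial^j\;\partial^{-l-1}o^b\,h\bigr]=\pm\,\delta_{jl}\,\delta_a^b\,fh .
\end{equation}
In particular the pairing $\Tr XY$ is nondegenerate.

\st{Proof} Reordering a product $o_ao_b$ creates at most one factor $\partial$. It creates $\partial D\Db$ only in the case $(D\Db)^2=-\partial D\Db$. Together with the Leibniz rule this gives (i). Then (ii) follows from
\[
\Tr XY=\Tr X_\oplus Y+\Tr XY_\oplus+\Tr X_\ominus Y_\ominus .
\]
Finally, $o_ao^b$ has a term containing $D\Db$ only if $a=b$, and that term is $\pm D\Db$. This gives (iii). \fin

We shall often use the following consequences of (i):
\begin{equation}\label{incl}
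[L,\A_0]\subset\A_{r-1},\qquad \A_{-1}L\subset\A_{r-1}.
\end{equation}

\st{Proposition 1} The operator (\ref{L}) has a unique root $\Lambda=L^{1/r}$ in $\partial+\A_0$, and the coefficients of $\Lambda$ are differential polynomials. With $B_p=(\Lambda^p)_\oplus$, $p\geq0$, the equations
\begin{equation}\label{flows}
\partial_pL=[B_p,L],\qquad \partial_pF=(B_pF),\qquad \partial_p\Fb=-(\Fb\la{B_p})
\end{equation}
are consistent and define local commuting flows.

\st{Proof} If $\Lambda\in\partial+\A_0$ is changed by $E\in\A_{-j}$, $j\geq0$, then $\Lambda^r$ changes by $rE\partial^{r-1}$ modulo $\A_{r-2-j}$. This determines the coefficients of $\Lambda$ one after another, without integration.

By (\ref{incl}), $[B_p,L]=[L,(\Lambda^p)_\ominus]$ lies in $\A_{r-1}$. Its differential part therefore defines the evolution of $u_j,a_j,b_j,c_j$. By (\ref{lem1}) its remaining part is $(B_pF)\Pi\Fb-F\Pi(\Fb\la{B_p})$, in agreement with the last two equations (\ref{flows}).

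The operator $E=\partial_p\Lambda-[B_p,\Lambda]\in\A_0$ satisfies $\sum_i\Lambda^iE\Lambda^{r-1-i}=0$, so its leading coefficient vanishes and $E=0$. The identity $[(\Lambda^p)_\ominus,(\Lambda^q)_\ominus]_\oplus=0$ now reads $\partial_pB_q-\partial_qB_p=[B_p,B_q]$. Hence $[\partial_p,\partial_q]$ annihilates $L$, $F$ and $\Fb$. \fin

\st{Remark} For $r=1$ the second flow is
\begin{equation}\label{gnls}
\partial_2F=F''+2F(D\Db\,\Fb F),\qquad
\partial_2\Fb=-\Fb''+2(\Db D\,\Fb F)\Fb .
\end{equation}
For any $r$ we have $\partial_pF=\partial^pF+\dots$, so the flows are linearly independent when $n+m\geq1$.

\section{Hamiltonian approach}

We first fix the meaning of $\partial^{-1}$ on superfields. We use the symbolic calculus of Gelfand and Dickey \cite{gd}, extended to quasi--local expressions in the manner of \cite{my}.

\st{Definition 1} Adjoin to the fields in (\ref{L}) infinitely many auxiliary \emph{test} superfields. For each matrix entry $\phi$, regard $\phi,D\phi,\Db\phi,D\Db\phi$ as separate letters. Represent a monomial $\partial^{i_1}\phi_1\cdots\partial^{i_d}\phi_d$ of degree $d$ by the graded symmetrization of
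\[
\nu_1^{i_1}\cdots\nu_d^{i_d}\;\phi_1\otimes\dots\otimes\phi_d .
\]
The algebra $\R$ consists of formal sums over $d\geq1$ of such symbols, in which we also allow denominators that are products of partial sums $\sum_{i\in I}\nu_i$. A \emph{functional} is an integral $\int dZ\,f$, where $f\in\R$ has no linear term and no pole at $\nu_1+\dots+\nu_d=0$. The integral is the restriction to this hyperplane, taken modulo the images of $D$ and $\Db$.

\st{Remark} Since $\partial$ multiplies a symbol by $\nu_1+\dots+\nu_d$, it is invertible on $\R$. A product of two elements of $\R$ has poles only at proper partial sums, so it can be integrated. A variational derivative eliminates one $\nu_i$ on the hyperplane. This turns proper partial sums into partial sums, up to sign, so the result lies in $\R$. Integration by parts, the symmetry of second variations and the nondegeneracy of the integral pairing hold as they do for polynomial symbols.

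\medskip
Vector fields are evolutionary, have components in $\R$ and annihilate the test fields. They commute with $\partial^{\pm1},D,\Db$. We take functionals and vector fields to be even, since odd ones can be multiplied by an odd constant.

\st{Definition 2} A \emph{triple} $\alpha=(Y,\eta,\eb)$ consists of $Y\in\A_0$ and matrices $\eta,\eb$ of the formats of $F,\Fb$, all with coefficients in $\R$. It represents the covector
\begin{equation}\label{pair}
\langle\alpha,\delta\rangle=\Tr Y\delta L+\int dZ\,\tr\bigl[\delta F\,\eb+\eta\,\delta\Fb\bigr].
\end{equation}
We put
\[
M=(LY)_\ominus+F\Pi\eb,\qquad \widetilde M=(YL)_\ominus+\eta\Pi\Fb ,
\]
and call the triple \emph{admissible} if
\begin{equation}\label{adm}
\Res M=\Res\widetilde M .
\end{equation}

An operator $X\in\A$ gives the triple $\iota(X)=\bigl(X_\ominus,(X_\oplus F),(\Fb\la{X_\oplus})\bigr)$. By (\ref{trB}) it represents the covector $\Tr X\delta L$. By (\ref{lem1}) it has $M=(LX)_\ominus$ and $\widetilde M=(XL)_\ominus$. For such triples (\ref{adm}) is the Dirac constraint $\Res[L,X]=0$.

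\st{Lemma 3} Every covector is represented by a triple depending locally on its components. Every triple becomes admissible after adding $\iota(S)$ for a unique
\begin{equation}\label{S}
S=\bigl(s_0\Db D+s_1\Db+s_2D+s_3\bigr)\partial^{-r} .
\end{equation}
Such operators are orthogonal to $\A_{r-1}$, so this does not change the covector.

\st{Proof} Let $\xb,\xi$ be the components dual to $\delta F,\delta\Fb$. By (\ref{dual}) the other components can be collected, up to signs, into an operator $X=\sum_{l=0}^{r-2}\sum_b\partial^{-l-1}o^bh_{lb}$ orthogonal to $\A_0$. The covector is then represented by $\iota(X)+(0,\xi,\xb)$. Moving the coefficients of $S$ to the right, we also see from (\ref{dual}) that $S$ is orthogonal to $\A_{r-1}$.

Adding $\iota(S)$ changes $\Res(M-\widetilde M)$ by
\[
\Res[L,S]=r\bigl(-s_0'D\Db+s_1'\Db+s_2'D+s_3'\bigr)-\tbinom r2s_0''+\Res[L-\partial^r,S].
\]
The last term raises the degree in the fields. The other terms define a triangular map, which is invertible over $\R$. So (\ref{adm}) determines $S$ uniquely, degree by degree. \fin

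\st{Definition 3} For an admissible triple $\alpha$, let $P_2\alpha$ be given by
\begin{align}
\dot L&=(LY)_\oplus L-L(YL)_\oplus+L\eta\Pi\Fb-F\Pi\eb L ,\nonumber\\
\dot F&=\bigl((LY)_\oplus F\bigr)+(L\eta)-F(\Pi\,\eb F),\label{P2}\\
\dot{\Fb}&=-\bigl(\Fb\la{(YL)_\oplus}\bigr)-(\eb\la L)+(\Pb\,\Fb\eta)\Fb ,\nonumber
\end{align}
and let $P_1\alpha$ be given by
\begin{equation}\label{P1}
\dot L=[L,Y]_\oplus+\eta\Pi\Fb-F\Pi\eb,\qquad \dot F=\eta,\qquad \dot{\Fb}=-\eb .
\end{equation}
The brackets are $\{H,K\}_i=\langle dK,P_i\,dH\rangle$, $i=1,2$.

\st{Remark} These formulae involve only $D,\Db,\partial^{\pm1}$, so they are supersymmetric. Apart from the displayed $\Pi$ and $\Pb$, the only nonlocal step is the solution of the linear differential system for $s_0,\dots,s_3$.

\medskip
For $\alpha=\iota(X)$, Lemma~1 gives
\[
(LX)_\oplus=(LY)_\oplus+LX_\oplus-F\Pi\eb,\qquad
(XL)_\oplus=(YL)_\oplus+X_\oplus L-\eta\Pi\Fb .
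\]
These identities may be applied to $F$ and $\Fb$, because $\partial^{-1}$ is a two--sided inverse on $\R$. Then (\ref{P2}) takes Adler's form
\begin{equation}\label{adler}
\dot L=(LX)_\oplus L-L(XL)_\oplus,\qquad
\dot F=\bigl((LX)_\oplus F\bigr),\qquad
\dot{\Fb}=-\bigl(\Fb\la{(XL)_\oplus}\bigr).
\end{equation}

Replacing $L$ by $L+\lambda$, with $\lambda$ constant, preserves (\ref{incl}) and (\ref{adm}) and turns $P_2$ into $P=P_2+\lambda P_1$. In the proofs of Propositions 2 and 3 we write $L$ for $L+\lambda$, and so treat the whole pencil at once.

\st{Proposition 2} $P$ is a well defined skew--symmetric map from covectors to vector fields.

\st{Proof} The first line of (\ref{P2}) can be written as
\[
\dot L=L\widetilde M-ML=[L,\widetilde M]-(M-\widetilde M)L .
\]
Admissibility means $M-\widetilde M\in\A_{-1}$, so $\dot L\in\A_{r-1}$ by (\ref{incl}). Lemma~1 gives
\[
(L\eta\Pi\Fb)_\ominus=(L\eta)\Pi\Fb+F\Pi(\Pb\,\Fb\eta)\Fb,\qquad
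(F\Pi\eb L)_\ominus=F\Pi(\eb\la L)+F(\Pi\,\eb F)\Pi\Fb ,
\]
and therefore $\dot L_\ominus=\dot F\Pi\Fb+F\Pi\dot{\Fb}$. Thus (\ref{P2}) defines a vector field.

For two triples, (\ref{trB}) and (\ref{pair}) yield
\begin{align*}
\langle\alpha_2,P\alpha_1\rangle
&=\Tr\Bigl\{[LY_2+F\Pi\eb_2](LY_1)_\oplus-LY_2F\Pi\eb_1\Bigr\}\\
&\quad-\Tr\Bigl\{[Y_2L+\eta_2\Pi\Fb](Y_1L)_\oplus-Y_2L\eta_1\Pi\Fb\Bigr\}\\
&\quad+\int dZ\,\tr\Bigl\{(L\eta_1)\eb_2-\eta_2(\eb_1\la L)
-F(\Pi\,\eb_1F)\eb_2+\eta_2(\Pb\,\Fb\eta_1)\Fb\Bigr\}.
\end{align*}
Add the same expression with $1\leftrightarrow2$. In the first two lines apply (\ref{anom}). Since $\Tr LY_1LY_2=\Tr Y_1LY_2L$, only products of residues remain. In the third line the first two terms cancel after integration by parts. Because $\Pi+\Pb=-1$, the last two give $F\eb_1F\eb_2-\eta_1\Fb\eta_2\Fb$. Altogether
\begin{equation}\label{sym}
\langle\alpha_2,P\alpha_1\rangle+\langle\alpha_1,P\alpha_2\rangle
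=\int dZ\,\tr\bigl[\res M_1\res M_2-\res\widetilde M_1\res\widetilde M_2\bigr],
\end{equation}
which vanishes for admissible triples.

Suppose that an admissible $\alpha_1$ represents the zero covector. Then $\langle\alpha_2,P\alpha_1\rangle=-\langle\alpha_1,P\alpha_2\rangle=0$ for every admissible $\alpha_2$. By Lemma~3 these represent all covectors, so $P\alpha_1=0$. Hence $P$ does not depend on the representative. \fin

The next lemma allows us to pass from functionals of $L$ to arbitrary functionals of the fields.

\st{Lemma 4} A vector field that has no linear terms and annihilates $L$ is zero.

\st{Proof} The vector field annihilates $u_j,a_j,b_j,c_j$, and $\dot F\Pi\Fb+F\Pi\dot{\Fb}=0$. The coefficients of $D\Db\partial^{-j-1}$ give
\[
\dot F(\partial^j\Fb)+F(\partial^j\dot{\Fb})=0,\qquad j\geq0 .
\]
In degree $d$ the symbol of this identity is
\[
\sum_{i=1}^d\nu_i^{\,j}A_i+\sum_{i=1}^d(\nu_1+\dots+\nu_d-\nu_i)^jA_i'=0 .
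\]
Here $A_i$ and $A_i'$ are the terms in which the explicit factor $\Fb$, respectively $F$, stands in the $i$-th place. They do not depend on $j$. By assumption only $d\geq3$ occurs, and then the $2d$ linear forms are pairwise distinct. Their Vandermonde determinant is nonzero, so all $A_i$ and $A_i'$ vanish. The entries of $F$ and $\Fb$ are independent letters, whence $\dot F=\dot{\Fb}=0$. \fin

\st{Proposition 3} The bracket $\{\,,\}_2+\lambda\{\,,\}_1$ satisfies the Jacobi identity for every $\lambda$. Thus $P_1$ and $P_2$ are compatible Poisson operators.

\st{Proof} Since $P$ is skew--symmetric, second variations cancel in the cyclic sum of $\{K_1,\{K_2,K_3\}\}$. This sum is therefore a trilinear form $T(dK_1,dK_2,dK_3)$ in the gradients.

\emph{Step 1.} Take $K_i=\Tr X_i^0L$, where $X_i^0$ has finitely many terms and its coefficients are test fields. By Lemma~3, $dK_i$ is represented by $\iota(X_i)$, where $X_i=X_i^0+S_i$ and $\Res[L,X_i]=0$. Put
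\[
x_i=LX_i,\qquad y_i=X_iL,\qquad w_i=\res x_i=\res y_i ,
\]
and write superscripts $\pm$ for the parts $\oplus,\ominus$. By (\ref{adler}) the flow of $K_i$ moves $L$ by $v_i=x_i^+L-Ly_i^+$. Also $\{K_2,K_3\}=\beta(X_2,X_3)$, where
\[
\beta(X,X')=\Tr\bigl[LX'(LX)_\oplus-X'L(XL)_\oplus\bigr].
\]
By (\ref{anom}), for any $X$,
\begin{equation}\label{beta}
\beta(X,X_3)+\beta(X_3,X)=\int dZ\,\tr\bigl[w_3\res[L,X]\bigr].
\end{equation}

Differentiate $\beta(X_2,X_3)$ along the flow of $K_1$, denoted by a dot. The operators $\dot X_i=\dot S_i$ have the form (\ref{S}), so $\beta(X_j,\dot X_i)=\Tr\dot X_iv_j=0$. Hence $\dot X_3$ does not contribute. By (\ref{beta}) and the derivative of the constraint, $\dot X_2$ contributes
\begin{equation}\label{an1}
\int dZ\,\tr\bigl[w_3\res[L,\dot X_2]\bigr]=-\int dZ\,\tr\bigl[w_3\res[v_1,X_2]\bigr].
\end{equation}
The explicit dependence of $\beta$ on $L$ contributes
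\[
\Tr\bigl[v_1X_3x_2^++x_3(v_1X_2)_\oplus-X_3v_1y_2^+-y_3(X_2v_1)_\oplus\bigr].
\]
Apply (\ref{anom}) to the second and fourth terms. The residues produced in this way cancel (\ref{an1}), and we are left with
\[
\{K_1,\{K_2,K_3\}\}=\Tr v_1W=\Tr\bigl[x_1^+LW-y_1^+WL\bigr],
\]
where $W=X_3x_2^++X_2x_3^--y_2^+X_3-y_3^-X_2$.

\emph{Step 2.} Using $Ly_3X_2=x_3x_2$ and $X_2x_3L=y_2y_3$ we find
\[
LW=x_2x_3^--Ly_2^+X_3-(2\leftrightarrow3),\qquad
WL=y_2^-y_3+X_3x_2^+L-(2\leftrightarrow3).
\]
Let $\Alt$ denote the signed sum over the permutations of $1,2,3$. Then
\[
T=\Alt\Tr\bigl[x_1^+x_2x_3^--y_1^+y_2^-y_3\bigr]
-\Alt\Tr\bigl[x_1^+Ly_2^+X_3+x_2^+Ly_1^+X_3\bigr].
\]
The second trace is symmetric in $1,2$ and drops out. Now expand $\Tr x_1x_2x_3$ into its eight parts. We have $\Tr x_1^+x_2^+x_3^+=0$, and Lemma~2(i) gives $\res x_1^-x_2^-x_3^-=w_1w_2w_3$. The six mixed parts form two cyclic classes, so
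\[
\Alt\Tr x_1^+x_2x_3^-=\frac13\Alt\Bigl[\Tr x_1x_2x_3-\int dZ\,\tr w_1w_2w_3\Bigr].
\]
In the same way $\Alt\Tr y_1^+y_2^-y_3$ equals this expression with $y_i$ in place of $x_i$. Since $\Tr x_1x_2x_3=\Tr y_1y_2y_3$, we obtain
\[
T\bigl(\iota(X_1^0),\iota(X_2^0),\iota(X_3^0)\bigr)=0 .
\]

\emph{Step 3.} For fixed covectors $\alpha_2,\alpha_3$ we can write $T(\alpha,\alpha_2,\alpha_3)=\langle\alpha,V\rangle$. The vector field $V$ is bilinear in $\alpha_2,\alpha_3$, so it has no linear terms. Suppose that this expression vanishes for all $\alpha=\iota(X^0)$ with new test fields as coefficients. Then $V$ annihilates $L$ by Lemma~2(iii), and $V=0$ by Lemma~4. Starting from Step~2 and applying this argument to each of the three slots in turn gives $T=0$. \fin

\st{Proposition 4} Let $H_p=\frac rp\Tr\Lambda^p$. The flows (\ref{flows}) satisfy
\begin{equation}\label{lenard}
\partial_p=P_1\,dH_{p+r}\quad(p\geq0),\qquad \partial_p=P_2\,dH_p\quad(p\geq r).
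\end{equation}
The local functionals $H_p$, $p\geq r$, are in involution for both brackets.

\st{Proof} Cyclicity of the trace gives $\delta H_p=r\Tr\Lambda^{p-1}\delta\Lambda=\Tr\Lambda^{p-r}\delta L$. So $dH_p$ is represented by $\iota(\Lambda^{p-r})$. For $p\geq r$ this triple has coefficients in $\R$, and it is admissible because $[L,\Lambda]=0$. Substitution into (\ref{adler}) gives (\ref{flows}). So does substitution of $\iota(\Lambda^p)$ into (\ref{P1}), since $[L,(\Lambda^p)_\ominus]=[B_p,L]$. Each bracket of two Hamiltonians is thus of the form $\partial_pH_q=\Tr\Lambda^{q-r}[B_p,L]=0$. \fin

\st{Remark} For $0<p<r$ the functional $H_p$ has a linear term and lies outside Definition~1. Formula (\ref{adler}) with $X=\Lambda^{p-r}$ still returns $\partial_p$.

\st{Corollary: the GNLS brackets and recursion operator} Let $r=1$, and write $\delta H=\int dZ\,\tr[\delta F\,\xb_H+\xi_H\,\delta\Fb]$ and $\rho_H=\xi_H\Fb-F\xb_H$. Then
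\begin{equation}\label{first}
\{H,K\}_1=\int dZ\,\tr\bigl[\xi_H\xb_K-\xi_K\xb_H-\rho_K(\partial^{-1}\rho_H)\bigr].
\end{equation}
The operator $P_1$ is invertible, and $R=P_2P_1^{-1}$ sends $(\delta F,\delta\Fb)$ to
\begin{equation}\label{rec}
\dot F=\delta F'+(CF)+F\bigl(\Pi\,\delta[\Fb F]\bigr),\qquad
\dot{\Fb}=-\delta\Fb'-(\Fb\la C)+\bigl(\Pb\,\delta[\Fb F]\bigr)\Fb ,
\end{equation}
where $C=uD\Db+aD+b\Db+c$ solves $\Res[L,C\partial^{-1}]=\Res\delta L$. The operator $R$ is hereditary, and the $R^jP_1$, $j\geq0$, are pairwise compatible Poisson operators.

\st{Proof} By Lemma~3 an admissible triple for $dH$ has the form
\[
Y=C\partial^{-1},\qquad \eta=\xi_H+uF,\qquad \eb=\xb_H+\Fb u .
\]
By Lemma~2(i), the $D\Db$ part of (\ref{adm}) is
\begin{equation}\label{u}
u'+[u,F\Fb]=\eta\Fb-F\eb ,
\end{equation}
that is, $u'=\rho_H$. Inserting this into (\ref{P1}) gives (\ref{first}).

Conversely, given $\eta=\delta F$ and $\eb=-\delta\Fb$, equation (\ref{u}) determines $u$ in $\R$ degree by degree. It then determines $\xi$ and $\xb$, so $P_1$ is invertible. Condition (\ref{adm}) becomes the stated equation for $C$. As $(LY)_\oplus=(YL)_\oplus=C$, formula (\ref{P2}) reduces to (\ref{rec}).

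The last assertion follows from the algebraic theorem of \cite{gdo,ff}: if $P_1,P_2$ are compatible Poisson operators and $P_1$ is invertible, then $R=P_2P_1^{-1}$ has vanishing Nijenhuis torsion and the $R^jP_1$ are pairwise compatible Poisson operators. \fin

\st{Remark} For $\delta=\partial_p$, equations (\ref{rec}) are the recursion relations of \cite{dls}. There the equation for $C$ is solved by quadratures in terms of a matrix $g$ with $g'=-gF\Fb$. As a check on (\ref{first}), take $H_2=\int dZ\,\tr[F'\Fb-\frac12(F\Fb)^2]$. Then $\xi=F'-F\Fb F$ and $\xb=-\Fb'-\Fb F\Fb$, so $u=F\Fb$ and the flow is $(F',\Fb')$, as (\ref{lenard}) requires.

\section{Locality}

\st{Definition 4} A \emph{local Hamiltonian formulation} of a flow is a representation $J\,dH$ with a matrix differential Poisson operator $J$ acting on the component fields. The coefficients of $J$ and the density of $H$ are differential polynomials without explicit dependence on $z$ or the times. Neither $J$ nor $H$ has to be supersymmetric.

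\st{Proposition 5} For $r\geq2$ the operator $P_1$ is local. On any triple, admissible or not, it is given by
\begin{equation}\label{loc}
\dot L_\oplus=[L,Y]_\oplus-\res[L,Y]+\eta\Fb-F\eb,\qquad \dot F=\eta,\qquad \dot{\Fb}=-\eb .
\end{equation}
Hence all flows (\ref{flows}) have a local Hamiltonian formulation.

\st{Proof} Make the triple admissible by adding $\iota(S)$. For $r\geq2$ we have $S\in\A_0$, so $\eta$ and $\eb$ do not change. Let $O=[L,S]$ and $W\in\A_0$. By (\ref{incl}) and Lemma~3, $\Tr OW=\Tr S[W,L]=0$. Then (\ref{anom}) gives $\Tr\{[O_\oplus-\res O]W\}=0$, and so $O_\oplus=\res O$ by nondegeneracy. The $D\Db$ part of (\ref{adm}) states that
\[
\res O=-\res[L,Y]+\eta\Fb-F\eb .
\]
Thus (\ref{P1}) becomes (\ref{loc}). It remains to choose the local triple of Lemma~3. \fin

\st{Proposition 6} Let $r=1$ and $n+m\geq1$. The flow (\ref{gnls}) has no local Hamiltonian formulation.

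\st{Proof} Suppose that it equals $J\,dH$. A Hamiltonian flow preserves its Poisson operator. Therefore $J$ maps a covector $(\xi,\xb)$ obeying the adjoint linearized equations to a solution $(\delta F,\delta\Fb)$ of the linearized ones, identically in the fields. We need only the terms
\begin{equation}\label{lin}
\partial_2\delta F=\delta F''+2F(D\Db\,\delta\Fb F)+\dots,\qquad
\partial_2\xi=\xi''+2F(\Db D\,\xb F)+\dots,
\end{equation}
where the dots are cubic terms containing $\Fb$. We expand $J=J_0+J_1+\dots$ by degree in the fields, and show that $J_0$ is both injective and not injective.

Use the coordinate $\zeta=z+\frac12\theta\tb$, in which $D=\partial_\theta$ and $\Db=\partial_{\tb}-\theta\partial$. Put $e_\kappa=\exp(\kappa\zeta+\kappa^2t_2)$. In the linear approximation the plane waves for $F,\delta F,\xi$ are multiples of $e_\kappa$, and those for $\Fb,\delta\Fb,\xb$ are multiples of $e_\kappa^{-1}$. Their amplitudes are supermatrices depending on $\theta,\tb$, with coefficients in an auxiliary Grassmann algebra.

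The two dispersion laws differ, so $J_0$ maps $\xi$ only to $\delta F$ and $\xb$ only to $\delta\Fb$. Since (\ref{gnls}) has no quadratic terms, $J_1$ must turn two plane waves into a plane wave. But $\pm\kappa^2\pm\mu^2\neq(\kappa\pm\mu)^2$ for generic $\kappa,\mu$, and the symbol of $J_1$ is a polynomial. Hence $J_1=0$. The linear part $(F'',-\Fb'')$ of $J\,dH$ therefore lies in the image of $J_0$. So for $\kappa\neq0$ the symbol of $J_0$ is a surjective square matrix, and thus injective.

Let $Q$ be the part of $\delta F$ that is of second degree in $F$ and linear in $\xb$. By (\ref{lin}),
\begin{equation}\label{Q}
(\partial_2-\partial^2)Q=2F\bigl(D\Db\,[J_0\xb]F\bigr)-2J_0\bigl[F(\Db D\,\xb F)\bigr],
\end{equation}
where $\partial_2$ now denotes the linear evolution. Substitute
\[
F=f_1e_\kappa+f_2e_\mu,\qquad \xb=f_3e_\kappa^{-1},
\]
with amplitudes independent of $\theta$, and keep the terms bilinear in $f_1,f_2$. The last term of (\ref{Q}) vanishes because $D$ annihilates $\xb F$. The left side vanishes as well: $Q$ is a differential polynomial, so these terms of $Q$ are proportional to $e_\mu$. Writing $J_0\xb=h\,e_\kappa^{-1}$, we obtain
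\[
f_1\,\partial_\theta\partial_{\tb}[hf_2]+f_2\,\partial_\theta\partial_{\tb}[hf_1]
=(\mu-\kappa)\,f_1\,h|_{\theta=0}\,f_2 .
\]
Since $\mu,f_1,f_2$ are arbitrary, $h|_{\theta=0}=0$. Now take $f_2$ constant and $f_1$ equal to $\tb$ times a constant. The two terms on the left then have different degrees in $\tb$, so
\[
\partial_\theta\partial_{\tb}h=0,\qquad \partial_\theta\partial_{\tb}[h\tb]=0 .
\]
These three conditions force $h=0$. Thus $J_0$ annihilates $f_3e_\kappa^{-1}$ for every $f_3$ independent of $\theta$, which contradicts injectivity. \fin

\st{Remark} The bracket (\ref{first}) has $Q=-(\partial^{-1}F\xb)F$. It solves (\ref{Q}) and has a pole exactly at the waves used in the proof. Proposition~6 is also consistent with the canonical bracket of \cite{pop} for $k=1$, whose fields differ from $F,\Fb$ by exponentials of $(\partial^{-1}F\Fb)$ \cite{ks1}.

\begin{thebibliography}{99}
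\bibitem{ks1} A.S. Sorin and P.H.M. Kersten, {\it The N=2 supersymmetric unconstrained matrix GNLS hierarchies}, Lett. Math. Phys. {\bf 60} (2002) 135, nlin/0201026.
\bibitem{ds} F. Delduc and A.S. Sorin, {\it Recursion operators of the N=2 supersymmetric unconstrained matrix GNLS hierarchies}, nlin/0206037.
\bibitem{dls} F. Delduc, O. Lechtenfeld and A.S. Sorin, {\it N=2 supersymmetric unconstrained matrix GNLS hierarchies are consistent}, arXiv:0708.1125.
\bibitem{bks1} L. Bonora, S. Krivonos and A. Sorin, {\it The N=2 supersymmetric matrix GNLS hierarchies}, Lett. Math. Phys. {\bf 45} (1998) 63, solv-int/9711009.
\bibitem{bks2} L. Bonora, S. Krivonos and A. Sorin, {\it Coset approach to the N=2 supersymmetric matrix GNLS hierarchies}, Phys. Lett. {\bf A240} (1998) 201, solv-int/9711012.
\bibitem{ks2} P.H.M. Kersten and A.S. Sorin, {\it Bi-Hamiltonian structure of the N=2 supersymmetric $\alpha=1$ KdV hierarchy}, Phys. Lett. {\bf A300} (2002) 397, nlin/0201061.
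\bibitem{pop} Z. Popowicz, {\it The extended supersymmetrization of the multicomponent Kadomtsev--Petviashvili hierarchy}, J. Phys. {\bf A29} (1996) 1281, hep-th/9510185.
\bibitem{dg} F. Delduc and L. Gallot, {\it N=2 KP and KdV hierarchies in extended superspace}, Commun. Math. Phys. {\bf 190} (1997) 395, solv-int/9609008.
\bibitem{op} W. Oevel and Z. Popowicz, {\it The bi-Hamiltonian structure of fully supersymmetric Korteweg--de Vries systems}, Commun. Math. Phys. {\bf 139} (1991) 441.
\bibitem{cs} S. Carpentier and U.R. Suh, {\it Gelfand--Dickey realizations of the supersymmetric classical W-algebras for $gl(n+1|n)$ and $gl(n|n)$}, arXiv:2407.19717.
\bibitem{adler} M. Adler, {\it On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations}, Invent. Math. {\bf 50} (1979) 219.
\bibitem{sts} M.A. Semenov-Tian-Shansky, {\it What is a classical r-matrix?}, Funct. Anal. Appl. {\bf 17} (1983) 259.
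\bibitem{or} W. Oevel and O. Ragnisco, {\it R-matrices and higher Poisson brackets for integrable systems}, Physica {\bf A161} (1989) 181.
\bibitem{os} W. Oevel and W. Strampp, {\it Constrained KP hierarchy and bi-Hamiltonian structures}, Commun. Math. Phys. {\bf 157} (1993) 51.
\bibitem{dkv} A. De Sole, V.G. Kac and D. Valeri, {\it Adler--Gelfand--Dickey approach to classical W-algebras within the theory of Poisson vertex algebras}, arXiv:1401.2082.
\bibitem{gd} I.M. Gelfand and L.A. Dickey, {\it Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations}, Russ. Math. Surveys {\bf 30}:5 (1975) 77.
\bibitem{my} A.V. Mikhailov and R.I. Yamilov, {\it Towards classification of (2+1)-dimensional integrable equations. Integrability conditions I}, J. Phys. {\bf A31} (1998) 6707.
\bibitem{gdo} I.M. Gelfand and I.Ya. Dorfman, {\it Hamiltonian operators and algebraic structures related to them}, Funct. Anal. Appl. {\bf 13} (1979) 248.
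\bibitem{ff} B. Fuchssteiner and A.S. Fokas, {\it Symplectic structures, their B\"acklund transformations and hereditary symmetries}, Physica {\bf D4} (1981) 47.
\end{thebibliography}
\end{document}
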